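# Failure of Strong Universal Consistency for the Partitioning Regression Estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle whether the ordinary partitioning (histogram) regression estimator is strongly universally consistent. In dimension $d\ge2$ it is not. For cubic cells of side $cn^{-\alpha}$, its squared $L_2$ error can be almost surely unbounded although $\mathbb EY^2<\infty$ and the design is uniform on a bounded open set. We find the exact condition on the law of $Y$ for almost sure $L_p$ convergence under every design, which for these cells is $\mathbb E|Y|^p\log^+|Y|<\infty$. This condition also suffices for data-dependent regression trees with $o(n)$ shrinking leaves. In dimension one the logarithm can be dropped. The upper bounds come from exponential inequalities that do not depend on the resolution of the partition.

## 1 Introduction

The simplest nonparametric estimator of a regression function $m(x)=\mathbb E[Y\mid X=x]$ cuts $\mathbb R^d$ into cells and averages the observed responses in each cell. The error of an estimator $m_n$ based on $n$ i.i.d. observations is the integral functional
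$$\mathcal E_n=\int|m_n(x)-m(x)|^p\,\mu(dx),$$
where $\mu$ is the law of $X$ and $1\le p<\infty$. For $p=2$, this is the excess prediction risk. An estimator is *weakly universally consistent* if $\mathbb E\mathcal E_n\to0$ whenever $\mathbb E|Y|^p<\infty$. It is *strongly universally consistent* if $\mathcal E_n\to0$ almost surely (a.s.) under the same single assumption.

### 1.1 Motivations and Goals

Strong universal consistency is the regression analogue of Kolmogorov's strong law. Nearest neighbor estimators have this property [6]. The partitioning estimator is weakly universally consistent [10, Theorem 4.2], and it is strongly consistent for bounded responses [5]. Whether it is strongly universally consistent was left open in the monograph of Györfi, Kohler, Krzyżak and Walk [10, Section 23.1].

The usual remedy, due to Györfi [9], sets the estimate to zero on cells with fewer than $\log n$ observations. This cutoff is still in use [2, 11]. To our knowledge, it was not known whether any modification is needed.

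**The main contribution of this paper** is a negative answer for $d\ge2$, together with the exact moment condition that restores convergence. We also show that the cutoff $\log n$ has the smallest possible order, and that the answer is positive for $d=1$.

### 1.2 Related Work

Our method starts from the analysis of density functionals by Singh and Póczos [18]. They use the fact that one observation moves an integrated plug-in estimate by $O(1/n)$ at every bandwidth. This gives an exponential inequality that is free of the bandwidth, so a union bound controls many estimates at once. Bounded differences were applied to $L_1$ errors earlier by Devroye [4]. We use this argument for bounded responses and prove a counterpart for unbounded ones. We then show that the cost of the union bound is actually incurred.

The closest results on our problem are positive ones under extra restrictions. Zhang [19] proved strong $L_1$ consistency given a moment of order greater than one and conditions on the partitions. Györfi's modified estimator is strongly universally consistent for cubes of side $h_n\to0$ with $nh_n^d/\log n\to\infty$ [10, Theorem 23.3]. Hansmann, Kohler and Walk [12] gave sufficient conditions for local averaging estimators, with applications to kernel and partitioning estimators, by adapting Etemadi's proof of the strong law [7]. Our truncation step is the standard one in this literature, and geometric blocks of sample sizes also appear in [7].

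For data-dependent partitions, the classical theorems require many observations in each cell [3, 8], bounded responses [17], or truncation of the estimator [10, Chapter 13]. We require none of these. The idea of counting the ways a family of partitions can divide the sample is that of [14, 17].

### Organization

Section 2 fixes the setting, and Section 3 states the results. Sections 4 and 5 prove the upper bounds, and Section 6 constructs the counterexamples. Section 7 treats data-dependent partitions and the real line.

## 2 Partitioning Estimator

### 2.1 Notation

Let $(X_i,Y_i)$, $i\ge1$, be i.i.d. copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. We write $\mu_n$ for the empirical measure of $X_1,\dots,X_n$, and $\|\cdot\|_p$ for the norm of $L_p(\mu)$. For a set $G$ of indices, $\#_G(A)$ is the number of $i\in G$ with $X_i\in A$. Logarithms are natural, $0/0=0$, and a maximum of nonnegative numbers over the empty set is $0$.

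We use three standard facts.

- **McDiarmid's inequality** [15]. If $F$ is a function of $n$ independent variables, and changing one of them changes $F$ by at most $c/n$, then $\mathbb P(F>\mathbb EF+t)\le e^{-2nt^2/c^2}$.
- **Chernoff's bound** [16]. A binomial variable with mean $\lambda$ is below $\lambda/2$ with probability at most $e^{-\lambda/8}$.
- **Negative association** [13]. Let $N_1,\dots,N_r$ count the points of an i.i.d. sample in disjoint sets. Then $\mathbb E\prod_j f_j(N_j)\le\prod_j\mathbb Ef_j(N_j)$ if the $f_j\ge0$ are all nonincreasing or all nondecreasing.

### 2.2 Estimator

Let $\mathcal P_n$ be a countable Borel partition of $\mathbb R^d$, and let $A_n(x)$ be its cell containing $x$. The partitioning estimator is
$$m_n(x)=\frac{\sum_{i\le n}Y_i\mathbf 1\{X_i\in A_n(x)\}}{\sum_{i\le n}\mathbf 1\{X_i\in A_n(x)\}}.$$
The *cubic partition* with bandwidth $h_n$ has cells $h_n(z+[0,1)^d)$, $z\in\mathbb Z^d$. By *power-law bandwidths* we mean $h_n=cn^{-\alpha}$ or $h_n=1/\lceil cn^\alpha\rceil$, where $c>0$ and $0<\alpha<1/d$.

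### 2.3 Problem Statement

Call $(\mathcal P_n)$ *admissible* for $\mu$ if, for every $\delta>0$:

- **(A1)** $\mu\{x:\operatorname{diam}A_n(x)>\delta\}\to0$;
- **(A2)** some $o(n)$ cells of $\mathcal P_n$ together have $\mu$-measure at least $1-\delta$.

Cubic partitions with $h_n\to0$ and $nh_n^d\to\infty$ are admissible for every $\mu$. We ask for which laws of $Y$ admissibility forces $\mathcal E_n\to0$ a.s.

The answer depends on how often the partition changes. For $k\ge1$, *block $k$* is the set of $n$ with $2^k\le n<2^{k+1}$. Let $J_k$ be the number of distinct partitions used in block $k$, and put
$$\ell_k=1+\log J_k\in[1,k+1].$$

## 3 Main Results

The relevant condition is
$$\sum_{k\ge1}2^k\,\mathbb P\left(|Y|^p>\frac{\varepsilon2^k}{\ell_k}\right)<\infty\qquad\text{for every }\varepsilon>0.\tag{1}$$

**Theorem 1.** *If $(\mathcal P_n)$ is deterministic and admissible, and (1) holds, then $\mathcal E_n\to0$ a.s.*

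**Theorem 2.** *Let $d\ge2$, and use cubic partitions with $h_n\asymp n^{-\alpha}$, where $0<\alpha<1/d$. Consider any law of $Y$ that has a finite $p$-th moment and violates (1). There is a joint distribution with this $Y$-marginal, and with $X$ bounded and absolutely continuous, for which $\limsup_n\mathcal E_n>0$ a.s.*

Sum the geometric series inside the expectation in (1). If $J_k$ is bounded, (1) reduces to $\mathbb E|Y|^p<\infty$. If $\ell_k\asymp k$, as for power-law bandwidths, the series converges for one $\varepsilon$, or equivalently for all, exactly when
$$\mathbb E|Y|^p\log^+|Y|<\infty.\tag{2}$$
Since $\ell_k\le k+1$, condition (2) implies (1) for every sequence of partitions.

If $J_k$ is unbounded, some law with a finite $p$-th moment violates (1). Indeed, give $|Y|^p$ mass $2^{-k}$ at $2^{k+1}/\ell_k$ along a subsequence with $\sum1/\ell_k<\infty$, and put the remaining mass at zero. So in the setting of Theorem 2, *the estimator is strongly universally consistent if and only if $\sup_kJ_k<\infty$*. The bandwidth $n^{-1/(d+2)}$ fails, whereas the same bandwidth rounded down to a power of two succeeds.

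**Theorem 3.** *Let $d\ge2$, and use cubic partitions with power-law bandwidths.*

*(a) Every law of $Y$ that has a finite $p$-th moment and violates (2) can be coupled with an $X$ that is uniform on a bounded open set, so that $\limsup_n\mathcal E_n=\infty$ a.s.*

*(b) If $\mathbb E|Y|^p<\infty$, then $\mathcal E_n=o(\log n)$ a.s. For every positive sequence $\delta_n\to0$, some distribution with $\mathbb E|Y|^p<\infty$ has $\limsup_n\mathcal E_n/(\delta_n\log n)=\infty$ a.s.*

*(c) Let $\tau_n$ be nondecreasing with $\liminf_n\tau_n/\log n=0$. Setting the estimate to zero on cells with fewer than $\tau_n$ observations does not give strong universal consistency.*

Call a countable partition into axis-parallel boxes a *tree partition* if every finite family of at least two of its cells can be separated into two nonempty families by an axis-parallel half-space (open or closed) and its complement. Examples are the leaves of a regression tree with axis-parallel splits, cubic partitions, and all countable partitions of $\mathbb R$ into intervals.

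**Theorem 4.** *Let $\mathcal P_n$ be tree partitions, depending arbitrarily on the data, that are a.s. admissible. Then $\mathcal E_n\to0$ a.s. under (2). If $d=1$, then $\mathbb E|Y|^p<\infty$ suffices.*

By Theorem 3(a), condition (2) cannot be weakened here when $d\ge2$.

The consistency proofs share one decomposition. Fix $L>0$, and put
$$Y'=Y\mathbf 1\{|Y|\le L\},\qquad U=|Y|^p\mathbf 1\{|Y|>L\}.$$
Let $m'$ and $m_n'$ be the regression function and the estimator for $Y'$. Let $\bar m_n'$ be the $\mu$-average of $m'$ over each cell of $\mathcal P_n$. For a partition $\mathcal P$, define
$$T_n(\mathcal P)=\sum_{A\in\mathcal P}\mu(A)\,\frac{\sum_{i\le n}U_i\mathbf 1\{X_i\in A\}}{n\mu_n(A)}.$$
The triangle inequality and Jensen's inequality give
$$\mathcal E_n^{1/p}\le\underbrace{\|\bar m_n'-m'\|_p}_{\text{bias}}+\underbrace{\|m_n'-\bar m_n'\|_p}_{\text{variance}}+\underbrace{T_n(\mathcal P_n)^{1/p}+(\mathbb EU)^{1/p}}_{\text{tail}}.\tag{3}$$

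## 4 Bias and Variance Bounds

The following lemma is known [5]. We include the proof because Section 7 reuses its steps.

**Lemma 5.** *For deterministic admissible partitions and fixed $L$, the bias and variance terms in (3) tend to zero a.s.*

### 4.1 Proof of Bias and Variance Bounds

The three functions involved are bounded by $L$, so it suffices to prove convergence in $L_1(\mu)$.

Let $f$ be continuous with compact support and modulus of continuity $\omega$. Its cell averages $\bar f_n$ satisfy
$$\|\bar f_n-f\|_1\le\omega(\delta)+2\sup|f|\cdot\mu\{x:\operatorname{diam}A_n(x)>\delta\}.$$
Such functions are dense in $L_1(\mu)$, and cell averaging is a contraction. Hence (A1) implies $\|\bar m_n'-m'\|_1\to0$. This argument also applies, path by path, to random partitions.

For the variance term, put $\nu_n(A)=n^{-1}\sum_{i\le n}Y_i'\mathbf 1\{X_i\in A\}$ and $\nu(A)=\mathbb E[Y'\mathbf 1\{X\in A\}]$. On every cell $A$, empty or not, $\mu_n(A)m_n'=\nu_n(A)$. Therefore
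$$\|m_n'-\bar m_n'\|_1\le\Delta_n:=\sum_{A\in\mathcal P_n}\Big(|\nu_n(A)-\nu(A)|+L|\mu_n(A)-\mu(A)|\Big).\tag{4}$$
Replacing one observation changes $\Delta_n$ by at most $4L/n$, however fine the partition is. McDiarmid's inequality gives
$$\mathbb P(\Delta_n>\mathbb E\Delta_n+t)\le e^{-nt^2/(8L^2)}.\tag{5}$$

The summand for $A$ has expectation at most $\min\{2L\sqrt{\mu(A)/n},\,4L\mu(A)\}$. If $r$ cells carry mass at least $1-\delta$, the Cauchy–Schwarz inequality yields $\mathbb E\Delta_n\le2L\sqrt{r/n}+4L\delta$. Thus (A2) gives $\mathbb E\Delta_n\to0$. By (5) and the Borel–Cantelli lemma, $\Delta_n\to0$ a.s. ∎

## 5 Tail Bound

In this section, $U\ge0$ is any integrable function of $(X,Y)$.

An inequality like (5) gives nothing once the responses exceed $\sqrt n$, whereas the largest $U_i$ may be nearly of order $n$. We need an exponent that is linear in the reciprocal of the largest response and is still free of the partition. Only underpopulated cells need attention.

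**Lemma 6.** *Let $G$ be a set of $N$ indices. For each $A$ in a finite family of disjoint Borel sets, fix a weight $w_A\in[0,M]$ and put*
$$\lambda_A=N\mu(A),\qquad b_A=\mathbf 1\{\#_G(A)<\lambda_A/2\}.$$
*Then, for all $t>0$,*
$$\mathbb P\left(\sum_A\mu(A)w_Ab_A>\frac6N\sum_Aw_A+t\right)\le e^{-Nt/(16M)}.$$

**Proposition 7.** *Let $(\mathcal P_n)$ be deterministic. Suppose that $\inf_k\varepsilon_k>0$ and $\sum_k2^k\mathbb P(U>\varepsilon_k2^k/\ell_k)<\infty$. Then, a.s.,*
$$\max_{n\text{ in block }k}T_n(\mathcal P_n)\le32\,\mathbb EU+128\,\varepsilon_k+o(1).$$

### 5.1 Proof of Tail Bound

*Proof of Lemma 6.* Take $\theta=1/(16M)$. Chernoff's bound and the inequality $e^x-1\le xe^x$ give
$$\mathbb Ee^{\theta\lambda_Aw_Ab_A}\le1+e^{-\lambda_A/8}\big(e^{\theta\lambda_Aw_A}-1\big)\le1+\theta w_A\lambda_Ae^{-\lambda_A/16}\le e^{6\theta w_A}.$$
The last step uses $\lambda e^{-\lambda/16}\le16/e<6$. Each $b_A$ is a nonincreasing function of $\#_G(A)$. By negative association,
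$$\mathbb E\exp\Big(\theta\sum_A\lambda_Aw_Ab_A\Big)\le\exp\Big(6\theta\sum_Aw_A\Big).$$
Markov's inequality finishes the proof. ∎

*Proof of Proposition 7.* Fix $k$, and let $N=2^{k-1}$, so that block $k$ is $[2N,4N)$. Define
$$I_1=\{N+1,\dots,4N\},\quad G_1=\{1,\dots,N\},\qquad I_2=\{1,\dots,N\},\quad G_2=\{N+1,\dots,2N\}.$$
For $g=1,2$, the observations indexed by $I_g$ are independent of those indexed by $G_g$. The latter belong to the sample at every time in the block. Put
$$S_g=\sum_{i\in I_g}U_i,\qquad M_g=\max_{i\in I_g}U_i,\qquad w_A^g=\max\{U_i:i\in I_g,\ X_i\in A\}.$$
Let $b_A^g$ be the indicator of Lemma 6 for $G=G_g$.

Consider the contribution to $T_n(\mathcal P)$ of a cell $A$ and the indices in $I_g$. If $b_A^g=0$, the denominator is at least $N\mu(A)/2$, so the contribution is at most $(2/N)\sum_{i\in I_g}U_i\mathbf 1\{X_i\in A\}$. In any case, it is at most $\mu(A)w_A^g$. Thus, for every $n$ in the block,
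$$T_n(\mathcal P)\le\frac{2(S_1+S_2)}N+Z_1(\mathcal P)+Z_2(\mathcal P),\qquad Z_g(\mathcal P)=\sum_{A\in\mathcal P}\mu(A)w_A^gb_A^g.\tag{6}$$
The right side does not involve $n$, so a union bound over $J_k$ partitions covers the whole block.

Condition on the observations in $I_g$. Finitely many of the weights $w_A^g$ are nonzero, and their sum is at most $S_g$. Write $v=\varepsilon_k2^k$, and apply Lemma 6 with $t=64\varepsilon_k$. The conditional probability that $Z_g(\mathcal P)>6S_g/N+64\varepsilon_k$ for some partition of the block is at most
$$\min\{1,J_ke^{-2v/M_g}\}\le\mathbf 1\{M_g>v/\ell_k\}+e^{-v/M_g}\le\sum_{i\in I_g}\Big(\mathbf 1\{U_i>v/\ell_k\}+e^{-v/U_i}\Big).$$
Here $e^{-v/0}=0$. The first inequality holds because $M_g\le v/\ell_k$ implies $J_k\le e^{v/M_g}$.

Take expectations and sum over $g$. Outside an event of probability at most
$$2^{k+1}\,\mathbb P(U>\varepsilon_k2^k/\ell_k)+2^{k+1}\,\mathbb Ee^{-\varepsilon_k2^k/U},$$
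we have $T_n(\mathcal P_n)\le8(S_1+S_2)/N+128\varepsilon_k$ throughout the block.

The first term is summable in $k$ by assumption. The second is summable because $\sum_k2^ke^{-2^k/a}\le2a$, which we apply with $a=U/\inf_k\varepsilon_k$. Finally, $(S_1+S_2)/N\to4\mathbb EU$ a.s. by the strong law. The Borel–Cantelli lemma gives the claim. ∎

### 5.2 Proof of Theorem 1

Condition (1) implies $\mathbb E|Y|^p<\infty$. Apply Proposition 7 with $U=|Y|^p\mathbf 1\{|Y|>L\}$ and $\varepsilon_k=\varepsilon$, and let $\varepsilon\downarrow0$ along a sequence. This gives $\limsup_nT_n(\mathcal P_n)\le32\,\mathbb EU$ a.s. By (3) and Lemma 5,
$$\limsup_n\mathcal E_n^{1/p}\le33\,(\mathbb EU)^{1/p}\quad\text{a.s.}$$
Let $L\to\infty$ through the integers. ∎

## 6 Lower Bound

We now show that the union bound in Section 5 loses only a constant factor. A moving grid joins one region of large responses to many different regions in turn. If one of those regions contains no observation, the large responses determine the estimate on all of it.

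Write $k(n)$ for the block containing $n$.

**Proposition 8.** *Use the partitions of Theorem 2. Let $\mathbb E|Y|^p<\infty$ and $\inf_k\varepsilon_k>0$. Put $u_k=\varepsilon_k2^k/\ell_k$, and suppose that*
$$\sum_k2^k\,\mathbb P(|Y|^p>u_k)=\infty.$$
*Then $Y$ can be coupled with a bounded, absolutely continuous $X$ so that $\limsup_n\mathcal E_n/\varepsilon_{k(n)}>0$ a.s. For power-law bandwidths, $X$ can be taken uniform on a bounded open set.*

Theorem 2 is the case of constant $\varepsilon_k$.

### 6.1 Proof of Lower Bound

**Step 1: bandwidths.** The bandwidths of one block lie in a bounded number of intervals of the form $[t,3t/2]$. Hence there are constants $\ell^*$ and $\beta>0$ with the following property. Whenever $\ell_k\ge\ell^*$, block $k$ uses distinct bandwidths
$$t_1<\dots<t_{j_k}\le\tfrac32t_1,\qquad\text{where}\quad2\le j_k\le2^{k/2}\quad\text{and}\quad\log j_k\ge\beta\ell_k.\tag{7}$$
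For example, the pigeonhole principle allows $j_k=\lfloor\sqrt{J_k}\rfloor$. Any choice satisfying (7) will do. Put $a_k=(\log j_k)/8$.

**Step 2: geometry.** For such a $k$, set $t_0=0$ and $t_{j_k+1}=2t_1$. For $1\le j\le j_k$, define
$$\begin{aligned}
C_{k,j}&=[0,t_j)\times[t_j,2t_j)\times[0,t_j)^{d-2},\\
R_{k,j}&=(t_{j-1},t_j)\times(t_j,t_{j+1})\times(0,t_1)^{d-2},\\
H_k&=(0,t_1)\times(t_{j_k},2t_1)\times(0,t_1)^{d-2}.
\end{aligned}$$
The set $C_{k,j}$ is a cell of the cubic partition with bandwidth $t_j$. It contains the *hub* $H_k$ and the *probe* $R_{k,j}$.

The probe $R_{k,j}$ misses $C_{k,l}$ for every $l\ne j$. The first coordinate shows this when $l<j$, and the second when $l>j$. In particular, the hub and the probes are pairwise disjoint.

All these sets have second coordinate in $[t_1,3t_1)$. Since $h_n\asymp n^{-\alpha}$, there is an integer $\gamma$ such that each bandwidth in a block $k'\ge k+\gamma$ is at most a third of each bandwidth in block $k$. The sets built for two such blocks are disjoint.

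**Step 3: distribution.** The blocks with $\ell_k<\ell^*$ contribute a finite amount to the divergent series, because $\mathbb E|Y|^p<\infty$. Replace $Y$ by $-Y$ if necessary. We can then find a set $\mathcal K$ of blocks with $\ell_k\ge\ell^*$, all in one residue class modulo $\gamma$, such that
$$\sum_{k\in\mathcal K}2^k\,\mathbb P(Y>u_k^{1/p})=\infty.$$
Choose $L>0$ with $\mathbb P(|Y|\le L)\ge1/2$. We have $u_k\to\infty$ and $j_k\le2^{k/2}$. After deleting finitely many elements of $\mathcal K$, we may therefore assume
$$u_k^{1/p}\ge2L\quad(k\in\mathcal K),\qquad\sum_{k\in\mathcal K}j_ka_k2^{-k}\le\tfrac12.\tag{8}$$

Let $\kappa(Y)$ be the largest $k\in\mathcal K$ with $Y>u_k^{1/p}$, when there is one, and put $\pi_k=\mathbb P(\kappa(Y)=k)$. The sum of $2^k$ over all such $k$ is at most $2\cdot2^{\kappa(Y)}$. Hence
$$\sum_{k\in\mathcal K}2^k\pi_k=\infty.\tag{9}$$

Define $X$ using additional independent randomness.

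- If $\kappa(Y)=k$, draw $X$ uniformly from $H_k$.
- Use part of the event $\{|Y|\le L\}$ to give each probe $R_{k,j}$, $k\in\mathcal K$, mass $a_k2^{-k}$, spread uniformly. This is possible by (8).
- In all other cases, draw $X$ uniformly from $(-1,0)^d$.

Then $|m|\le L$ on the probes, and the hubs have total mass at most $1/2$. Within $C_{k,j}$, the measure $\mu$ is carried by $H_k\cup R_{k,j}$.

**Step 4: an occupied hub and an empty probe.** For $k\in\mathcal K$, let $E_k$ be the event that $X_i\in H_k$ for some $2^{k-1}<i\le2^k$. These events are independent, and $\mathbb P(E_k)\ge1-\exp(-2^{k-1}\pi_k)$. By (9) and the second Borel–Cantelli lemma, infinitely many of them occur a.s.

Let $F_k$ be the event that some probe $R_{k,j}$ contains none of $X_1,\dots,X_{2^{k+1}}$. Let $\mathcal H$ be the $\sigma$-field that records, for every $i$, which hub (if any) contains $X_i$.

Given $\mathcal H$, the points outside the hubs are i.i.d. Each falls in a specified probe of block $k$ with probability $s\le2a_k2^{-k}\le1/2$. That probe is therefore empty with conditional probability at least
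$$(1-s)^{2^{k+1}}\ge e^{-8a_k}=1/j_k.$$
By negative association,
$$\mathbb P(F_k\mid\mathcal H)\ge1-(1-1/j_k)^{j_k}\ge\tfrac12.$$
Each $E_k$ belongs to $\mathcal H$, so the conditional reverse Fatou lemma gives
$$\mathbb P(E_k\cap F_k\text{ infinitely often}\mid\mathcal H)\ge\limsup_{k\in\mathcal K}\mathbf 1_{E_k}\mathbb P(F_k\mid\mathcal H)\ge\tfrac12.$$

**Step 5: the error.** On $E_k\cap F_k$, choose an empty probe $R_{k,j}$ and a time $n$ in block $k$ with $h_n=t_j$. At that time $C_{k,j}$ contains at least one observation, and all its observations lie in the hub. Thus $m_n>u_k^{1/p}$ on $R_{k,j}$. By (7) and (8),
$$\mathcal E_n\ge a_k2^{-k}\big(u_k^{1/p}-L\big)^p\ge\frac{a_ku_k}{2^{k+p}}\ge\frac{\beta\,\varepsilon_k}{2^{p+3}}.$$
So the event $\{\limsup_n\mathcal E_n/\varepsilon_{k(n)}>0\}$ has probability at least $1/2$. It is invariant under finite permutations of the observations. By the Hewitt–Savage zero–one law, it has probability one.

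**Step 6: uniform design.** For power-law bandwidths, fix $0<\eta<\min\{\alpha,(1-\alpha d)/2\}$. Across block $k$, the bandwidth decreases by a factor tending to $2^\alpha<3/2$, in steps of relative size $O(2^{-\alpha k})$. For large $k$, we can therefore satisfy (7) with $j_k=\lfloor2^{\eta k}\rfloor$ and with all gaps $t_{j+1}-t_j$ at least a constant times $2^{-(\alpha+\eta)k}$.

The hub and probes of block $k$ then have volume at least a constant times $2^{-(\alpha d+2\eta)k}$. Each has mass $O(k2^{-k})$; for the hub, this follows from $\pi_k\le\mathbb E|Y|^p/u_k$. Since $\alpha d+2\eta<1$, the density of $X$ is bounded by a constant $D$.

Replace each box of positive mass $w$, including $(-1,0)^d$, by an open sub-box of volume $w/D$. Steps 3–5 are unaffected, and $X$ is now uniform on a bounded open set. ∎

### 6.2 Proof of Theorem 3

Here $\ell_k\asymp k$.

(a) If (2) fails, the series in (1) diverges for every $\varepsilon$. It therefore still diverges with $\varepsilon$ replaced by some sufficiently slowly increasing $\varepsilon_k\to\infty$. Apply Proposition 8.

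(b) Take $U=|Y|^p$, so that $\mathcal E_n\le2^{p-1}(T_n(\mathcal P_n)+\mathbb EU)$. For every $\varepsilon>0$, Proposition 7 applies with $\varepsilon_k=\varepsilon\ell_k$. This gives $\mathcal E_n=o(\log n)$ a.s.

For the converse, put $\rho_k=(k^{-1}+\max_{k(n)=k}\delta_n)^{1/2}$, which tends to zero. Along a subsequence with $\sum\rho_k<\infty$, give $|Y|^p$ mass $2^{-k}$ at $\rho_k2^{k+1}$, and put the remaining mass at zero. Then $\mathbb E|Y|^p<\infty$, and Proposition 8 applies with $\varepsilon_k=\rho_k\ell_k$. The claim follows because $\delta_n\le\rho_{k(n)}^2$.

(c) Monotonicity gives $\liminf_k\tau_{2^{k+1}}/k=0$. Choose blocks $k_1<k_2<\cdots$, at least $\gamma$ apart, such that
$$s_i:=k_i/i^4\ge\max\{i,\ \tau_{2^{k_i+1}}\}.$$
Use the sets and probe masses of Section 6.1, and give $H_{k_i}$ mass $2s_i2^{-k_i}$. Take $k_1$ so large that the hubs and the probes each have total mass at most $1/2$. Put the remaining mass on $(-1,0)^d$.

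Let $Y=(i2^{k_i}/k_i)^{1/p}$ on $H_{k_i}$, and let $Y=0$ outside the hubs. Then $\mathbb E|Y|^p=\sum_i2i^{-3}<\infty$.

By Chernoff's bound, $H_{k_i}$ receives fewer than $s_i$ of the first $2^{k_i}$ points with probability at most $e^{-i/4}$. So a.s., for all large $i$, the cutoff does not affect the cell containing $H_{k_i}$ at the times selected in (7). As in Steps 4 and 5, with probability at least $1/2$ there are infinitely many $i$ for which the error at some time in block $k_i$ is at least $ia_{k_i}/k_i$. Since $a_k\asymp k$, these values tend to infinity. ∎

## 7 Extension to Data-Dependent Partitions

We now prove Theorem 4. The bias term in (3) was handled in Section 4. We bound the other two terms uniformly over all tree partitions.

Let $\mathcal B_q$ be the class of unions of at most $q$ cells from a single tree partition. It has a finite-dimensional Borel parametrization, so suprema over it are measurable in the completed probability space. Let $\mathsf S_q(n)$ be the largest number of subsets that $\mathcal B_q$ cuts out of $n$ points. Below, $C_d$ denotes a constant depending only on $d$, which may change from line to line.

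**Lemma 9.** *For $1\le q\le n$, we have $\log\mathsf S_q(2n)\le C_d\,q\log(en/q)$.*

*Proof.* Separate the cells recursively by axis-parallel cuts. Then cut each cell out of its region using at most $2d$ further cuts. Allowing empty leaves, every member of $\mathcal B_q$ is thus a union of leaves of a binary tree with $r=(2d+1)q$ leaves.

Each cut sends to the left the points with the smallest values of one coordinate, and never separates tied values. So the subset cut out is determined by the shape of the tree, the coordinate used at each node, the number of points in each leaf, and the selected leaves. Hence
$$\mathsf S_q(2n)\le4^rd^r\binom{2n+r}{r}2^r\le(16den/q)^r.\qquad∎$$

### 7.1 Proof of Variance Bound for Trees

Put
$$D_{n,q}=\sup_{B\in\mathcal B_q}|\nu_n(B)-\nu(B)|+L\sup_{B\in\mathcal B_q}|\mu_n(B)-\mu(B)|.$$
One observation changes $D_{n,q}$ by at most $3L/n$, for every $q$. Symmetrization and the usual bound on a maximum of sub-Gaussian variables give
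$$\mathbb ED_{n,q}\le4L\sqrt{2\log(2\mathsf S_q(n))/n}.$$
By McDiarmid's inequality and Lemma 9, a.s., for all rational $\eta\in(0,1)$,
$$\limsup_nD_{n,\lceil\eta n\rceil}\le C_dL\sqrt{\eta\log(e/\eta)}.$$

By (A2), for large $n$, some set of at most $q=\lceil\eta n\rceil$ cells has a union $B$ with $\mu(B)\ge1-\delta$. Grouping these cells by the sign of each deviation shows that they contribute at most $2D_{n,q}$ to (4). The remaining cells contribute at most
$$2L\big(\mu_n(B^c)+\mu(B^c)\big)\le2D_{n,q}+4L\delta.$$
Letting $\eta,\delta\downarrow0$ proves $\Delta_n\to0$ a.s.

### 7.2 Proof of Tail Bound for Trees

The relative deviation inequality of Vapnik and Chervonenkis, in the form of [1], states that
$$\mathbb P\Big(\mu(B)-\mu_n(B)>z\sqrt{\mu(B)}\ \text{ for some }B\in\mathcal B_q\Big)\le4\,\mathsf S_q(2n)\,e^{-nz^2/4}.$$
Outside this event, $\mu(B)\le2\mu_n(B)+z^2$ for all $B\in\mathcal B_q$.

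Take $nz^2=4\log(4n^3\mathsf S_q(2n))$, and apply a union bound over $q\le n$. Use Lemma 9, the inequality $q\log(en/q)\ge\log(en)$, and the Borel–Cantelli lemma. We find that a.s., for all large $n$,
$$\mu(B)\le2\mu_n(B)+C_d\,\varphi(q/n)\qquad(1\le q\le n,\ B\in\mathcal B_q),\tag{10}$$
where $\varphi(s)=s\log(e/s)$ and $\varphi(0)=0$.

Let $\bar U(x)$ be the sample average of the $U_i$ in $A_n(x)$. For $t>0$, let $B_t=\{\bar U>t\}$. Every cell in $B_t$ contains an observation. So either $B_t$ is empty, or $B_t\in\mathcal B_q$ with $q=n\mu_n(B_t)$. Since $s\le\varphi(s)$, inequality (10) gives
$$\mu(B_t)\le C_d\,\varphi(\mu_n(B_t)).$$

For $s\in[0,1]$ and $a\ge0$, we have $\varphi(s)\le as+e^{-a}$. Fix $c>0$, use this with $a=c+2\log(1+t)$, and define the convex function
$$\Psi_c(u)=\int_0^u\big(c+2\log(1+t)\big)\,dt.$$
Integrating over $t$ and applying Jensen's inequality in each cell gives
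$$T_n(\mathcal P_n)=\int_0^\infty\mu(B_t)\,dt\le C_d\Big(e^{-c}+\int\Psi_c(\bar U)\,d\mu_n\Big)\le C_d\Big(e^{-c}+\frac1n\sum_{i\le n}\Psi_c(U_i)\Big).$$
Under (2), the last average converges a.s. to $\mathbb E\Psi_c(U)$, which tends to zero as $L\to\infty$. In (3), let $n\to\infty$, then $L\to\infty$, then $c\to\infty$. This proves the first claim of Theorem 4. ∎

### 7.3 Proof of Tail Bound on the Line

By (3), it suffices to prove that, for $d=1$ and integrable $U\ge0$,
$$\limsup_n\ \sup_{\mathcal P}T_n(\mathcal P)\le C\,\mathbb EU\quad\text{a.s.}\tag{11}$$
Here $C$ is an absolute constant, and $\mathcal P$ ranges over all countable partitions into intervals.

After enlarging the probability space, write $X_i=F^{-1}(V_i)$, where $F^{-1}$ is the quantile function of $\mu$, the $V_i$ are uniform on $(0,1)$, and the pairs $(V_i,U_i)$ are i.i.d. The preimage of an interval $A$ under $F^{-1}$ is an interval of length $\mu(A)$. We may thus assume that $\mu$ is uniform on $(0,1)$.

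Use the notation of Section 5.1, with $\lambda_A=N\mu(A)$. Consider the contribution of a cell $A$ and the indices in $I_g$. If $\lambda_A<2$, it is at most $(2/N)\sum_{i\in I_g}U_i\mathbf 1\{X_i\in A\}$.

Otherwise, $2^{j+1}\le\lambda_A<2^{j+2}$ for some $j\ge0$. Then $A$ contains an open dyadic interval $Q$ with $\lambda_Q=2^j$. Also, $A$ lies in the concentric open interval $Q^+$ of seven times the length of $Q$. There are two cases.

- If $b_Q^g=0$, then $\#_{G_g}(A)\ge\lambda_A/8$, and the contribution is at most $(8/N)\sum_{i\in I_g}U_i\mathbf 1\{X_i\in A\}$.
- If $b_Q^g=1$, the contribution is at most $(4/N)\lambda_Qw^g_{Q^+}$.

Distinct cells of one partition give distinct intervals $Q$. Hence, throughout the block,
$$\sup_{\mathcal P}T_n(\mathcal P)\le\frac{8(S_1+S_2)+4(W_1+W_2)}N,\qquad W_g=\sum_{j\ge0}\ \sum_{Q:\,\lambda_Q=2^j}2^jw^g_{Q^+}b_Q^g.$$
No union bound over partitions is now needed.

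Condition on the observations in $I_g$. For fixed $j$, each point lies in at most seven of the intervals $Q^+$. The indicators $b_Q^g$ have means at most $e^{-2^j/8}$, and their covariances are nonpositive by negative association. Summing means and standard deviations over $j$ gives
$$\mathbb E[W_g\mid I_g]\le7S_g\sum_j2^je^{-2^j/8},\qquad\operatorname{Var}(W_g\mid I_g)^{1/2}\le\Big(7\sum_{i\in I_g}U_i^2\Big)^{1/2}\sum_j2^je^{-2^j/16}.$$
Both series converge. By Chebyshev's inequality, there is an absolute constant $C_0$ such that, for every $t>0$,
$$\mathbb P(W_g>C_0S_g+Nt)\le\mathbb E\min\Big\{1,\sum_{i\in I_g}\Big(\frac{C_0U_i}{Nt}\Big)^2\Big\}\le3N\,\mathbb E\min\Big\{1,\Big(\frac{C_0U}{Nt}\Big)^2\Big\}.$$

As $N$ runs over the powers of two, $\sum_NN\min\{1,a^2/N^2\}\le4a$. These probabilities therefore sum to at most $12C_0\mathbb EU/t$. The Borel–Cantelli lemma and the strong law give (11) with $C=32+16C_0$, after letting $t\downarrow0$. This completes the proof of Theorem 4. ∎

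### 7.4 Application to Statistically Equivalent Blocks

Let $\mu$ be an atomless distribution on $\mathbb R$. Cut the line at every $q_n$-th order statistic, where $q_n\to\infty$ and $q_n/n\to0$. There are $o(n)$ cells, so (A2) holds. By the Glivenko–Cantelli theorem, the largest cell mass tends to zero a.s. A bounded interval meets only boundedly many cells longer than $\delta$, so (A1) holds as well.

Theorem 4 then gives $\mathcal E_n\to0$ a.s. whenever $\mathbb E|Y|^p<\infty$. The estimator needs no truncation, and $q_n$ may grow arbitrarily slowly.

## References

[1] M. Anthony and J. Shawe-Taylor. A result of Vapnik with applications. *Discrete Applied Mathematics*, 47, 1993.

[2] T. Berrett, L. Györfi, and H. Walk. Strongly universally consistent nonparametric regression and classification with privatised data. *Electronic Journal of Statistics*, 15, 2021.

[3] L. Breiman, J. Friedman, R. Olshen, and C. Stone. *Classification and Regression Trees*, Chapter 12. Wadsworth, 1984.

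[4] L. Devroye. Exponential inequalities in nonparametric estimation. In *Nonparametric Functional Estimation and Related Topics*. Kluwer, 1991.

[5] L. Devroye and L. Györfi. Distribution-free exponential bound on the $L_1$ error of partitioning estimates of a regression function. In *Proceedings of the Fourth Pannonian Symposium on Mathematical Statistics*, 1983.

[6] L. Devroye, L. Györfi, A. Krzyżak, and G. Lugosi. On the strong universal consistency of nearest neighbor regression function estimates. *Annals of Statistics*, 22, 1994.

[7] N. Etemadi. An elementary proof of the strong law of large numbers. *Zeitschrift für Wahrscheinlichkeitstheorie und verwandte Gebiete*, 55, 1981.

[8] L. Gordon and R. Olshen. Almost surely consistent nonparametric regression from recursive partitioning schemes. *Journal of Multivariate Analysis*, 15, 1984.

[9] L. Györfi. Universal consistencies of a regression estimate for unbounded regression functions. In *Nonparametric Functional Estimation and Related Topics*. Kluwer, 1991.

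[10] L. Györfi, M. Kohler, A. Krzyżak, and H. Walk. *A Distribution-Free Theory of Nonparametric Regression*. Springer, 2002.

[11] L. Györfi, V. Pestov, H. Walk, and R. Weiss. On $k$-nearest-neighbor regression in metric spaces. arXiv:2610.41896, 2026.

[12] M. Hansmann, M. Kohler, and H. Walk. On the strong universal consistency of local averaging regression estimates. *Annals of the Institute of Statistical Mathematics*, 71, 2019.

[13] K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. *Annals of Statistics*, 11, 1983.

[14] G. Lugosi and A. Nobel. Consistency of data-driven histogram methods for density estimation and classification. *Annals of Statistics*, 24, 1996.

[15] C. McDiarmid. On the method of bounded differences. *Surveys in Combinatorics*, 141, 1989.

[16] M. Mitzenmacher and E. Upfal. *Probability and Computing*, Chapter 4. Cambridge University Press, 2005.

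[17] A. Nobel. Histogram regression estimation using data-dependent partitions. *Annals of Statistics*, 24, 1996.

[18] S. Singh and B. Póczos. Exponential concentration of a density functional estimator. In *Advances in Neural Information Processing Systems*, 2014.

[19] S. L. Zhang. Strong consistency of regression function estimates. *Kybernetika*, 31:375–384, 1995.
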